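\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\GOE}{GOE}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\don}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}

\begin{document}
\title{A short proof of the cutoff profile of the Metropolis\\ biased card shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
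L.~Zhang proved that the Metropolis biased shuffling of $N$ cards has a cutoff window of order $N^{1/3}$ and a GOE Tracy--Widom cutoff profile. We give a short proof of this theorem. Its only non-elementary input is the one-point limit law of the ASEP on $\Z$ with flat initial data. The main lemma says that the ASEP evolution almost commutes with taking the minimum of two height functions whose difference is monotone. It compares the shuffle with the ASEP on $\Z$, and it also compares step initial data with flat initial data. The shift-invariance that links the two comparisons is proved directly.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $q\in[0,1)$. A deck of $N$ cards is a permutation $\lambda\in S_N$, with $\lambda(x)$ the card in position $x$. In the \emph{(Metropolis) biased card shuffling}, each pair of neighboring cards is swapped at rate $1$ when the left card is the smaller one, and at rate $q$ when it is the larger one. Write $\cW^\lambda_{N,t}$ for the law at time $t$ of the deck started from $\lambda$. As $t\to\infty$ this law tends to the \emph{Mallows measure} $\cM_N$, which gives $w$ a weight proportional to $q^{\#\{x<y:\,w(x)<w(y)\}}$. Let
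\[
d_N(t)=\max_{\lambda\in S_N}\|\cW^\lambda_{N,t}-\cM_N\|_{\TV}
=\max_{\lambda\in S_N}\max_{A\subset S_N}|\cW^\lambda_{N,t}(A)-\cM_N(A)|.
\]
We give a new proof of the following result.

\begin{theorem}[Zhang \cite{Z}]\label{thm:main}
For every $q\in[0,1)$ and $\tau\in\R$,
\[
\lim_{N\to\infty}d_N\big(2(1-q)^{-1}(N+\tau N^{1/3})\big)=1-F_{\GOE}(2^{2/3}\tau).
\]
\end{theorem}

Here $F_{\GOE}(s)=\exp\big(-\frac12\int_s^\infty (y(x)+(x-s)y(x)^2)\,dx\big)$ is the GOE Tracy--Widom distribution function \cite{TW}, where $y''=xy+2y^3$ and $y(x)\sim\Ai(x)$ as $x\to\infty$. In particular it is continuous.

\subsection{Background and related works}

The chain goes back to Diaconis and Ram \cite{DR}. Benjamini, Berger, Hoffman and Mossel \cite{BBHM} showed that it mixes in time $O(N)$, and Labb\'e and Lacoin \cite{LL} proved cutoff. Theorem \ref{thm:main} was conjectured by Bufetov and Nejjar \cite{BN}. We know of no earlier proof other than that of \cite{Z}.

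\medskip
\noindent\textbf{The exclusion process.}
The positions of the cards $1,\dots,k$ form an asymmetric simple exclusion process (ASEP) on a segment. Its cutoff profile was found in \cite{BN} by Hecke algebra methods, which He and Schmid \cite{HS} extended to one open boundary. Henriquez Bernal and Nejjar \cite{HN} recently treated the single-species chain, with a range of initial data, without Hecke algebras. They use second-class particles, a censoring inequality and hitting times. On $\Z$, convergence of the ASEP to the KPZ fixed point of \cite{MQR} is due to Quastel and Sarkar \cite{QS}; Aggarwal, Corwin and Hegde \cite{ACH} gave another proof.

\medskip
\noindent\textbf{The totally asymmetric case.}
For $q=0$ the shuffle is the oriented swap process of Angel, Holroyd and Romik \cite{AHR}, who obtained it exactly by truncating a process on $\Z$. Bufetov, Gorin and Romik \cite{BGR} combined this truncation with the shift-invariance of Borodin, Gorin and Wheeler \cite{BGW} (see also Galashin \cite{Gal}) to prove the case $q=0$ of Theorem \ref{thm:main}. For $q>0$ the truncation is no longer exact, and this is the main obstacle.

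\subsection{Our contribution and main tools}

We keep the outline of \cite{Z}. One compares the shuffle with the ASEP on $\Z$, removing one wall at a time; one shows that nearly sorted decks coalesce quickly; and one identifies the limit on $\Z$ by shift-invariance. Our lower bound argument is also that of \cite{Z}. The simplification lies in how the steps are proved.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{0.97\textwidth}{|l|X|X|}
\hline
Step & In \cite{Z} & Here\\
\hline
Segment and line & Mallows elements and the involution of the Hecke algebra; two auxiliary multi-species processes & Lemma \ref{lem:min}, used twice\\
\hline
Coalescence & Iteration of the hitting time theorem of \cite{BBHM}, with the comparison made at many times & One first-moment bound, with the comparison made at one time\\
\hline
Shift-invariance & Quoted from \cite{BGW,Gal} & Proved in Section \ref{ssec:shift}\\
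\hline
Step and flat data & Skew-time reversibility (see Remark \ref{rem:skew}) & Lemma \ref{lem:min} again\\
\hline
Limit law & Quoted from \cite{QS} & Quoted from \cite{QS}, for exactly flat data\\
\hline
\end{tabularx}
\end{center}

Lemma \ref{lem:min} rests on a known idea: marks carried by second-class particles perform an exclusion process of their own, which is controlled by a reversible blocking measure. See Bal\'azs and Sepp\"al\"ainen \cite{BS} and also \cite{ABJ}; related overtaking estimates appear in \cite{QS,ACH,HN}. We state it as a lemma about minima of height functions, and in this form it gives both comparisons in a few lines. The exponential transform in Section \ref{sec:coal} is G\"artner's \cite{Gar}, and such weights were used for mixing bounds in \cite{GPR,LL}. The shift-invariance statement belongs to \cite{BGW,Gal}. Our proof of it, like theirs, starts from the Yang--Baxter equation, and like that of \cite{Gal} it is an induction on boundary data. It is short because we only need nested intervals.

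\subsection*{Notations and terminologies}
We write $\wedge$ and $\vee$ for minimum and maximum, $\iv xy=[x,y]\cap\Z$, and $0^0=1$. A \emph{path} is a function $f:\Z\to\Z$ whose increments $f(x)-f(x-1)$ are all $\pm1$. The letter $a$ always denotes a non-negative integer. Implicit constants may depend on $q$ and $\tau$.

\subsection*{Organization of the remaining text}
Section \ref{sec:main} sets up the coupling, states three propositions, and deduces Theorem \ref{thm:main} from them. Each of Sections \ref{sec:min}, \ref{sec:coal} and \ref{sec:goe} proves one of the propositions.

\section{Preliminaries and main steps}\label{sec:main}

\subsection{Updates and their stationary measure}

An \emph{update} of a path $f$ at a site $x$ uses a coin that shows `up' with probability $1/(1+q)$ and `down' otherwise. It replaces $f(x)$ by
\[
\big(f(x-1)\wedge f(x+1)\big)+1\quad\text{(up)},\qquad\text{or}\qquad \big(f(x-1)\vee f(x+1)\big)-1\quad\text{(down)}.
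\]
Equivalently, it sorts the increments on the two edges at $x$ into decreasing (up) or increasing (down) order. Both maps preserve the pointwise order of paths.

A \emph{tent} is a path $\Lambda(x)=b-|x-c|$. We call a path $\varphi$ \emph{$a$-close} to $\Lambda$ if $\varphi(x)=\Lambda(x)$ whenever $|x-c|\ge a$. In that case $\varphi\ge b-2a$ on $\iv{c-a}{c+a}$, and so $\varphi\ge\Lambda-2a$ everywhere. With $\mathfrak p(n)$ the number of partitions of $n$, put
\begin{equation}\label{eq:eps}
\eps(a)=\sum_{n>a}\mathfrak p(n)q^n\le q^{(a+1)/2}\prod_{i\ge1}(1-q^{i/2})^{-1}.
\end{equation}

\begin{lemma}\label{lem:tent}
Update a tent $\Lambda$ at a deterministic finite sequence of sites, with independent coins. The result is $a$-close to $\Lambda$ with probability at least $1-\eps(a)$.
\end{lemma}

\begin{proof}
The paths $\varphi$ that equal $\Lambda$ off a finite set correspond bijectively to Young diagrams. The diagram is the region between $\varphi$ and $\Lambda$, and it has $|\varphi|=\frac12\sum_x(\Lambda(x)-\varphi(x))$ boxes. An update that has a choice adds or keeps a box with $q$ times the probability of the other outcome. So every update preserves the measure $\mu(\varphi)=q^{|\varphi|}$. The initial law $\delta_\Lambda$ is at most $\mu$, hence so is the final law, and $\PP[|\varphi|>a]\le\eps(a)$. Finally, $\{x:\varphi(x)<\Lambda(x)\}$ is empty or an interval containing $c$, and it has at most $|\varphi|$ points.
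\end{proof}

\subsection{Setup for the processes}

\noindent\textbf{Basic coupling.}
Give each site of $\Z$ an independent Poisson clock of rate $1+q$, and each ring an independent coin. For a path $f$, let $f_t$ be the result of performing the corresponding updates up to time $t$. This is the height function of the ASEP on $\Z$, with particles on the edges of increment $-1$. Given $t$, call a site \emph{silent} if its clock does not ring in $[0,t]$. Almost surely the silent sites cut $\Z$ into finite intervals, which evolve separately. So $f_t$ is well defined, and we may argue one update at a time.

The same clocks drive the shuffle. A ring at $x\in\iv1{N-1}$ sorts the cards in positions $x,x+1$ into decreasing (up) or increasing (down) order. We write $\xi_t$, $\rho_t$ and $\lambda_t$ for the decks started from the identity, from the reversed order $x\mapsto N+1-x$, and from an arbitrary $\lambda\in S_N$.

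\medskip
\noindent\textbf{Height functions.}
Define the wedges and tents
\[
V^k(x)=|x-k|,\qquad \Lambda^k(x)=N-|x-(N-k)|.
\]
For $w\in S_N$ and $k\in\iv0N$, let $h^k\{w\}$ be the path that equals $\Lambda^k$ outside $\iv1{N-1}$ and satisfies
\[
h^k\{w\}(x)=k+\sum_{y=1}^x\big(1-2\cdot\don[w(y)\le k]\big),\qquad x\in\iv0N.
\]
These paths determine $w$. Each lies between $V^k\wedge\Lambda^k$ and $\Lambda^k$, which are the paths of the identity and of the reversed order. Under the shuffle, $h^k\{\lambda_t\}$ performs the updates in $\iv1{N-1}$ and ignores the others.

\begin{lemma}\label{lem:order}
For $t\ge0$ and $k\in\Z$ we have $V^k_t\ge V^k$. For $k\in\iv0N$ we also have
\[
(V^k\wedge\Lambda^k)_t\le h^k\{\xi_t\}\le h^k\{\lambda_t\}\le h^k\{\rho_t\}\le\Lambda^k
\qquad\text{and}\qquad h^k\{\xi_t\}\le V^k_t .
\]
\end{lemma}

\begin{proof}
No update lowers a wedge or raises a tent. By monotonicity, $V^k_t\ge V^k$ and $(V^k\wedge\Lambda^k)_t\le\Lambda^k$. Outside $\iv1{N-1}$ every $h^k\{w\}$ equals $\Lambda^k$, and $\Lambda^k\le V^k$, so all the inequalities hold there at all times. In $\iv1{N-1}$ they hold at time $0$ and are preserved by each update.
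\end{proof}

\subsection{Proof of the main result}

The mixing of the shuffle is governed by one random variable of the system on $\Z$, namely
\[
Y_{N,t}=\min_{k\in\Z}V^k_t(N-k).
\]

\begin{prop}\label{prop:goe}
If $t=2(1-q)^{-1}(N+\tau N^{1/3})+o(N^{1/3})$ and $b=o(N^{1/3})$, then
$\PP[Y_{N,t}\ge N+b]\to F_{\GOE}(2^{2/3}\tau)$ as $N\to\infty$.
\end{prop}

Once a wedge has risen a little above the peak of its tent, the corresponding projection of the deck is nearly sorted.

\begin{prop}\label{prop:compare}
For all $k\in\iv0N$, $t\ge0$ and $a$,
\[
\PP\big[V^k_t(N-k)\ge N+4a,\text{ and $h^k\{\xi_t\}$ is not $a$-close to $\Lambda^k$}\big]\le2\eps(a).
\]
\end{prop}

Nearly sorted projections coalesce quickly.

\begin{prop}\label{prop:coal}
If $q>0$, then for all $k\in\iv0N$, $s,t\ge0$ and $a$,
\[
\PP\big[\text{$h^k\{\xi_t\}$ is $a$-close to $\Lambda^k$, and } h^k\{\xi_{t+s}\}\ne h^k\{\rho_{t+s}\}\big]\le\frac{2a\,q^{-a}}{1-q}\,e^{-(1-\sqrt q)^2s}.
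\]
\end{prop}

Let $t_N=2(1-q)^{-1}(N+\tau N^{1/3})$, and let $a_N$ be the least $a$ with $\eps(a)\le N^{-3}$. By \eqref{eq:eps} we have $a_N=O(\log N)$, and $a_N=0$ if $q=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}: upper bound]
By Lemma \ref{lem:order}, when $\xi_{t_N}=\rho_{t_N}$ the decks from all initial states agree, including one started from $\cM_N$. Hence $d_N(t_N)\le\PP[\xi_{t_N}\ne\rho_{t_N}]$.

Take $s=(\log N)^2$ and $t=t_N-s$. By Proposition \ref{prop:compare}, outside an event of probability at most $2(N+1)N^{-3}$, the inequality $Y_{N,t}\ge N+4a_N$ implies that $h^k\{\xi_t\}$ is $a_N$-close to $\Lambda^k$ for every $k\in\iv0N$. If $q=0$, this already gives $\xi_t=\rho_t$. If $q>0$, Proposition \ref{prop:coal} and a union bound over $k$ show that it gives $\xi_{t_N}=\rho_{t_N}$, outside a further event of probability at most $N^{O(1)}e^{-(1-\sqrt q)^2s}=o(1)$. In both cases,
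\[
d_N(t_N)\le\PP[Y_{N,t}<N+4a_N]+o(1).
\]
By Proposition \ref{prop:goe}, the right side tends to $1-F_{\GOE}(2^{2/3}\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: lower bound]
Let $A$ be the set of $w\in S_N$ such that $h^k\{w\}(N-k)<N-2a_N$ for some $k\in\iv0N$. Given the ring times, Lemma \ref{lem:tent} applies to each $h^k\{\rho_t\}$, so $\PP[\rho_t\in A]\le(N+1)N^{-3}$. Letting $t\to\infty$ gives the same bound for $\cM_N(A)$.

Suppose that $V^k_t(N-k)<N-2a_N$ for some $k\in\Z$. By Lemma \ref{lem:order} we have $|N-2k|<N$, so $k\in\iv0N$, and then $\xi_t\in A$ by the same lemma. Therefore
\[
d_N(t_N)\ge\PP[Y_{N,t_N}<N-2a_N]-(N+1)N^{-3},
\]
and Proposition \ref{prop:goe} finishes the proof.
\end{proof}

\section{ASEP on the line and an interval: minima of paths}\label{sec:min}

Up updates commute with the minimum of two paths, but down updates do not. Our main lemma bounds the resulting error, uniformly in time.

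\begin{lemma}\label{lem:min}
Let $f,g$ be paths such that $f-g$ is monotone and takes even values. For each $t\ge0$ and $a$, with probability at least $1-\eps(a)$ the following hold for all $x\in\Z$:
\begin{enumerate}
\item[(i)] $(f\wedge g)_t(x)\ge (f_t\wedge g_t)(x)-2a$;
\item[(ii)] $(f\wedge g)_t(x)=(f_t\wedge g_t)(x)$ if $|f_t(x)-g_t(x)|\ge2a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $f-g$ is non-decreasing, put $m=f\wedge g$, and condition on the ring times. Choose silent sites $u<v$ such that $f$ and $g$ are ordered on each of $(-\infty,u]$ and $[v,\infty)$. On these half-lines $m_t=f_t\wedge g_t$ by monotonicity. It remains to treat $\iv uv$, where there are finitely many rings.

Let $\delta_s=(f_s-g_s)/2$. Call a ring at $x$ \emph{special} if $\delta(x+1)-\delta(x-1)=2$ just before it. Define a path $\varphi_s$ by starting from the tent $\varphi_0(j)=-|j|$ and, at each special ring at a site $x$, updating $\varphi$ at $j=\delta(x)$ with the coin of that ring. We claim that for $s\le t$ the function $\delta_s$ is non-decreasing on $\iv uv$, and that
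\begin{equation}\label{eq:factor}
m_s(x)=\tfrac12\big(f_s(x)+g_s(x)\big)+\varphi_s(\delta_s(x)),\qquad x\in\iv uv.
\end{equation}
This is true for $s=0$. It says that the edges are of two kinds. On a \emph{common} edge, $f,g,m$ have the same increment. On an edge where $\delta$ goes from $j-1$ to $j$, their increments are $+1$, $-1$ and $\varphi(j)-\varphi(j-1)$.

If a ring at $x$ is not special, one of the two edges at $x$ is common. Sorting puts its increment on the same side of $x$ in all three paths. So the two edges are either left alone or exchanged, each carrying its three increments. A non-common edge keeps its index $j$, because $\delta(x\pm1)$ do not change. Thus the claim persists, with the same $\varphi$. If the ring is special, then $f$ and $g$ have no corner at $x$ and do not move. Moreover $f+g$ is constant on $\{x-1,x,x+1\}$, and $x$ is the only site where $\delta$ takes the value $\delta(x)$. So updating $m$ at $x$ is the same as updating $\varphi$ at $\delta(x)$. This proves the claim.

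Whether a ring is special depends only on earlier coins. We may therefore draw the coins of the special rings from a separate independent sequence. This sequence has no effect on $(f_s,g_s)_{s\le t}$, which determines the sites at which $\varphi$ is updated. By Lemma \ref{lem:tent}, applied conditionally on $(f_s,g_s)_{s\le t}$, the path $\varphi_t$ is $a$-close to $\varphi_0$ with probability at least $1-\eps(a)$. Since $f_t\wedge g_t=\frac12(f_t+g_t)-|\delta_t|$, both (i) and (ii) then follow from \eqref{eq:factor}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $c=N-k$ and $\ell^\pm(x)=N\pm(x-c)$. These two lines are fixed by all updates, and $\Lambda^k=\ell^+\wedge\ell^-$. Put $B=V^k\wedge\ell^+$. The difference between any path and $\ell^\pm$ is monotone, and $V^k(x)$, $B(x)$, $\ell^\pm(x)$ all have the parity of $x+k$. So with probability at least $1-2\eps(a)$, Lemma \ref{lem:min}(ii) holds for both pairs $(V^k,\ell^+)$ and $(B,\ell^-)$.

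Assume this, and assume $V^k_t(c)\ge N+4a$. For $x\le c+a$ we have
\[
V^k_t(x)-\ell^+(x)\ge4a-|x-c|-(x-c)\ge2a,
\]
so $B_t(x)=\ell^+(x)$. Thus the non-decreasing function $B_t-\ell^-$ equals $2(x-c)$ for $x\le c+a$. It is therefore at most $-2a$ for $x\le c-a$, and at least $2a$ for $x\ge c+a$. It follows that
\[
(V^k\wedge\Lambda^k)_t(x)=(B\wedge\ell^-)_t(x)=B_t(x)\wedge\ell^-(x)=\Lambda^k(x)\qquad\text{for }|x-c|\ge a.
\]
By Lemma \ref{lem:order}, $h^k\{\xi_t\}$ is then $a$-close to $\Lambda^k$.
\end{proof}

\section{Coalescence bound}\label{sec:coal}

\begin{proof}[Proof of Proposition \ref{prop:coal}]
For $w\in S_N$ let $Z_x(w)=q^{(h^k\{w\}(x)-N)/2}$, which is at least $1$. The generator $\mathcal L$ of the shuffle satisfies
\begin{equation}\label{eq:heat}
\mathcal LZ_x=\sqrt q\,(Z_{x-1}+Z_{x+1})-(1+q)Z_x,\qquad x\in\iv1{N-1}.
\end{equation}
Indeed, both sides equal $(q-1)Z_x$ at a local minimum of the path, $(1-q)Z_x$ at a local maximum, and $0$ elsewhere. The differences $Z_x(\xi_t)-Z_x(\rho_t)$ are non-negative by Lemma \ref{lem:order}, and they vanish for $x=0,N$. Let $\Phi_t$ be their sum over $x\in\iv1{N-1}$. By \eqref{eq:heat} the drift of $\Phi$ is at most $(2\sqrt q-1-q)\Phi$, so
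\[
\mathbb E[\Phi_{t+s}\mid\xi_t,\rho_t]\le e^{-(1-\sqrt q)^2s}\,\Phi_t.
\]
If $h^k\{\xi_t\}$ is $a$-close to $\Lambda^k$, then $\Phi_t$ has at most $2a$ non-zero terms, each at most $q^{-a}$. If $h^k\{\xi_{t+s}\}\ne h^k\{\rho_{t+s}\}$, then these paths differ by at least $2$ somewhere, so $\Phi_{t+s}\ge q^{-1}-1\ge1-q$. Markov's inequality gives the result.
\end{proof}

\section{ASEP shift-invariance and convergence to the GOE law}\label{sec:goe}

It remains to prove Proposition \ref{prop:goe}. Shift-invariance lets us observe all the wedges at a single site, and Lemma \ref{lem:min} then merges them into a flat path.

\subsection{Shift-invariance}\label{ssec:shift}

The following is an ASEP form of the theorem of \cite{BGW,Gal}.

\begin{prop}\label{prop:shift}
Fix $t>0$. For integers $k_1\ge\dots\ge k_l$ and $x_1\le\dots\le x_l$, the law of $(V^{k_i}_t(x_i))_{i=1}^l$ depends only on the differences $(x_i-k_i)_{i=1}^l$.
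\end{prop}

We prove it first for a systematic scan, which is the colored stochastic six-vertex model in other language. A \emph{word} is a finite sequence of integers, its \emph{letters}; repetitions are allowed. Let $R_i(p)=1+pL_i$ be the transition matrix that swaps the letters in positions $i,i+1$ with probability $p$ if the left one is smaller, and with probability $qp$ otherwise. The formula defines $R_i(p)$ for every real $p$. Products act from left to right. These matrices commute with \emph{merging}, that is, with applying a non-decreasing map to all letters.

The matrices $L_i$ and $L_j$ commute when $|i-j|\ge2$. A check on words of two and three letters gives the standard (Hecke) relations
\[
L_i^2=-(1+q)L_i,\qquad L_{i+1}L_iL_{i+1}-L_iL_{i+1}L_i=q(L_{i+1}-L_i).
\]
For $p,p'\in(0,\frac12)$ they imply the Yang--Baxter equation
\begin{equation}\label{eq:ybe}
R_{i+1}(r)R_i(p)R_{i+1}(p')=R_i(p')R_{i+1}(p)R_i(r),\qquad r=\frac{p-p'}{1-(1+q)p'+qpp'},
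\end{equation}
because the two sides differ by $(r+p'-p-(1+q)rp'+qrpp')(L_{i+1}-L_i)=0$.

Fix $M\ge1$, and number the positions starting from $1-M$. For $j=1,2,\dots$ in turn we apply the \emph{sweep}
\[
\Sigma_j(p)=R_{j-1}(p)R_{j-2}(p)\cdots R_{j-M}(p),
\]
each with its own parameter $p\in(0,\frac12)$. The \emph{window} after $j\ge0$ sweeps is the subword in positions $\iv{j-M+1}j$. Sweep $j$ takes into the window the so far untouched letter in position $j$, its \emph{input}. It leaves in position $j-M$ a letter that is never touched again, its \emph{output}. The initial window is always a fixed word with letters $\le0$. We write $\omega$ for the final window with all positive letters replaced by $1$.

The product $\Sigma_j(p)\Sigma_{j+1}(p')$ can be rearranged as the product of the pairs $R_i(p)R_{i+1}(p')$ over $i=j-1,j-2,\dots,j-M$. Applying \eqref{eq:ybe} to each pair in turn gives
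\begin{equation}\label{eq:exch}
R_j(r)\,\Sigma_j(p)\Sigma_{j+1}(p')=\Sigma_j(p')\Sigma_{j+1}(p)\,R_{j-M}(r).
\end{equation}
Here $R_j(r)$ acts on the two inputs, and does nothing when they are equal. The factor $R_{j-M}(r)$ acts on the two outputs, and commutes with all later sweeps.

\begin{lemma}\label{lem:move}
Let $n\ge0$, and consider two experiments with $n+1$ sweeps and the same initial window:
\begin{enumerate}
\item[(A)] inputs $1,2,\dots,2$ and parameters $p_0,p_1,\dots,p_n$;
\item[(B)] inputs $2,\dots,2,2$ and parameters $p_1,\dots,p_n,p_0$.
\end{enumerate}
For $1\le j\le n$, let $\eta_j=0$ if the sweep that uses $p_j$ outputs the letter $2$, and $\eta_j=1$ otherwise. Then $(\eta,\omega)$ has the same law in both experiments.
\end{lemma}

\begin{proof}
Fix $p_0$ and a value of $\omega$. Let $D_\eta(p_1,\dots,p_n)$ be the difference between the probabilities of $(\eta,\omega)$ in (A) and in (B); it is a polynomial. After merging the positive letters all inputs are equal, so by \eqref{eq:exch} the law of $\omega$ does not depend on the order of the parameters. Hence $\sum_\eta D_\eta=0$. This settles $n=0$, and we proceed by induction.

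The sweep that uses $p_1$ starts from a window with no letter $2$. It outputs $2$ exactly when its input is swapped at all $M$ steps. This has probability $p_1^M$ and reproduces the window. So
\[
D_{(0,\eta')}(p_1,\dots,p_n)=p_1^M D_{\eta'}(p_2,\dots,p_n)=0.
\]
Next suppose $(\eta_j,\eta_{j+1})=(0,1)$, and let $\eta^*$ be $\eta$ with these two entries exchanged. Using \eqref{eq:exch} in both experiments, with $p,p'$ in places $j,j+1$, we get
\[
D_\eta(\dots,p,p',\dots)=(1-qr)\,D_\eta(\dots,p',p,\dots)+r\,D_{\eta^*}(\dots,p',p,\dots).
\]
Since $r\ne0$ for $p\ne p'$, we see that $D_\eta\equiv0$ implies $D_{\eta^*}\equiv0$. Moving a leading $0$ to the right in this way shows that $D_\eta\equiv0$ whenever $\eta$ contains a $0$. The one remaining term of $\sum_\eta D_\eta=0$ must then vanish too.
\end{proof}

Now run $n$ sweeps with a common parameter $p$ and with distinct inputs $1,2,\dots,n$. For integers $0\le k\le x\le n$, let $H([k,x])$ be the number of letters $\le k$ in the window after $x$ sweeps. A \emph{chain} is a sequence of intervals $I_0\subset I_1\subset\dots\subset I_n=[0,n]$ with integer endpoints, where $I_j$ has length $j$.

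\begin{lemma}\label{lem:chain}
For each initial window, the law of $(H(I_0),\dots,H(I_n),\omega)$ is the same for all chains.
\end{lemma}

\begin{proof}
We compare with the standard chain $I_j=[0,j]$ by induction on $n$, the case $n=0$ being trivial. Note that $H(I_n)$ is a function of $\omega$. If $I_{n-1}=[0,n-1]$, apply the induction hypothesis to the first $n-1$ sweeps, and then perform the last sweep, which commutes with merging.

Otherwise $I_{n-1}=[1,n]$. Condition on the window after the first sweep, subtract $1$ from all letters, and apply the induction hypothesis to the other $n-1$ sweeps. The final window with only the original letters $\ge2$ merged still determines $\omega$. So we may assume that $I_j=[1,j+1]$ for all $j<n$. Replacing all letters $\ge2$ by $2$ now gives experiment (A) with $n$ sweeps, and $H(I_j)=M-\eta_1-\dots-\eta_j$ for $j<n$. For the standard chain, replacing all positive letters by $2$ gives experiment (B), with the same formula for $H(I_j)$. Lemma \ref{lem:move} completes the induction.
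\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
By translation invariance we may assume that all $k_i\ge0$. Let $\zeta_t$ be the deck indexed by $\Z$ that starts from the identity and uses all the clocks. Then
\[
V^k_t(x)=x-k+2\,\#\{y>x:\zeta_t(y)\le k\},
\]
since this holds at time $0$ and is preserved by each update.

For large $M$, apply $2M$ sweeps with $p=t/M$ to the identity word on $\iv{1-M}{2M}$, and call the result $\zeta^M$. After $x_i+M$ sweeps the window starts at position $x_i+1$, the letters to its right exceed $k_i$, and later sweeps only permute positions $>x_i$. Hence
\begin{equation}\label{eq:count}
\#\{y>x_i:\zeta^M(y)\le k_i\}=H([k_i,x_i+M]).
\end{equation}
These intervals are nested, so they belong to a chain. By Lemma \ref{lem:chain}, the joint law of the counts \eqref{eq:count} depends only on the lengths $x_i-k_i+M$.

It remains to let $M\to\infty$. Exchanging only factors that commute, we have
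\[
\prod_{j=1}^{2M}\prod_{m=1}^MR_{j-m}(p)=\prod_{m=1}^M\prod_{j=1}^{2M}R_{j-m}(p).
\]
Regard the $m$-th inner product on the right as a round that takes place at time $mt/M$. Each fixed site is visited in all but boundedly many rounds. Each visit is, independently, an update with probability $(1+q)t/M$, and otherwise does nothing. So on any finite set of sites the update times converge in law to independent Poisson clocks of rate $1+q$ on $[0,t]$. The counts are determined by the order and the coins of the updates between two silent sites that enclose all the $k_i$ and $x_i$. They therefore converge jointly in law to the counts for $\zeta_t$.
\end{proof}

\subsection{From wedges to flat initial data}

Let $U(x)=\don[x\text{ is odd}]$ be the flat path, so that $U=\min_{y\in2\Z}V^y$. The following is the one result that we quote.

\begin{theorem}[\protect{\cite[Theorem 2.2]{QS}; also \cite[Theorem 2.9]{ACH}}]\label{thm:flat}
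For $q\in[0,1)$, as $T\to\infty$,
\[
2^{2/3}\,T^{-1/3}\big(T-U_{2T/(1-q)}(0)\big)
\]
converges in law to a random variable $\chi$ with distribution function $F_{\GOE}$.
\end{theorem}

In these references the limit appears as $2^{2/3}\mathfrak h(1,0)$, where $\mathfrak h$ is the KPZ fixed point with zero initial data. That this variable has distribution function $F_{\GOE}$ is the flat case in \cite[Section 4]{MQR}.

\begin{proof}[Proof of Proposition \ref{prop:goe}]
Listed by decreasing $k$, both families of points $(k,N-k)$ and $(2k,N)$ are ordered as in Proposition \ref{prop:shift}, and they have the same differences $N-2k$. Applying that proposition for $|k|\le K$ and letting $K\to\infty$, we find that $Y_{N,t}$ has the same law as
\[
Y'=\min_{y\in2\Z}V^y_t(N).
\]
By monotonicity $U_t(N)\le Y'$. We show that the reverse inequality nearly holds.

Choose $m$ with $N^2\le2^m<2N^2$, and put $D=\lfloor N^2/2\rfloor$. Let $I$ be a block of $2^m$ consecutive even integers whose convex hull contains $[N-D,N+D]$. For a block $J\subset I$ write $V^J=\min_{y\in J}V^y$. If $J'$ and $J''$ are the left and right halves of $J$, then $V^J=V^{J'}\wedge V^{J''}$. On every edge, either $V^{J'}$ has increment $+1$ or $V^{J''}$ has increment $-1$. So the even-valued function $V^{J'}-V^{J''}$ is non-decreasing. Apply Lemma \ref{lem:min}(i), with $a=a_N$, to each of the $2^m-1$ splittings in the dyadic subdivision of $I$. There are $m$ levels, so with probability at least $1-2/N$,
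\[
V^I_t(N)\ge\min_{y\in I}V^y_t(N)-2ma_N\ge Y'-2ma_N.
\]
The paths $V^I$ and $U$ agree on $\iv{N-D}{N+D}$. An interval of agreement can lose only an endpoint, and only when the clock at that endpoint rings. By Markov's inequality, $\PP[V^I_t(N)\ne U_t(N)]\le2(1+q)t/D=O(1/N)$.

Thus $Y'=U_t(N)+O((\log N)^2)$ with probability tending to $1$. Also, $U_t(N)$ is within $1$ of $U_t(2\lfloor N/2\rfloor)$, which has the law of $U_t(0)$. Theorem \ref{thm:flat}, with $T=(1-q)t/2=N+\tau N^{1/3}+o(N^{1/3})$, now shows that $N^{-1/3}(Y_{N,t}-N-b)$ converges in law to $\tau-2^{-2/3}\chi$. Since $F_{\GOE}$ is continuous, the proposition follows.
\end{proof}

\begin{rem}\label{rem:skew}
In the August 2022 arXiv version of \cite{Z}, the passage to flat data uses an exact skew-time reversal identity. In our notation it reads $\PP[\min_kV^0_t(N-2k)>N+b]=\PP[f_t(0)>N+b]$, where $f=\min_kV^{N-2k}$ and $k$ ranges over $\iv0N$. For $q>0$ this is not exact. If $N=1$ and $b=-1/2$, the left side is $1$, while the right side is less than $1$ for $t>0$, because $f(0)=1$ is a local maximum. The dyadic argument above avoids this identity.
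\end{rem}

\end{document}
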